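\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gt}{\tilde{\mathfrak g}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}

\title[Refined elementary capacities in all dimensions]{Refined Elementary Capacities of Toric Domains and Affine Varieties in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

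\begin{document}

\begin{abstract}
The capacity $\gt_k^\ell$ measures the energy of rational curves that have contact order $k$ with a local divisor and at most $\ell$ positive ends. Michala computed it for four-dimensional convex toric domains. We compute it, for all $k$ and $\ell$, on every smooth affine variety whose Liouville structure comes from a K\"ahler normal crossings compactification, and we prove the stabilization property for these spaces. This gives a lattice formula for every convex or weakly convex toric domain in every dimension, and sharp obstructions to embeddings of polydisks. The lower bound comes from algebraic curves tangent to a general divisor. For the upper bound, we show that the curves which are extremal for area, number of ends and contact order persist for every almost complex structure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
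McDuff and Siegel \cite{MS} defined symplectic capacities $\gt_k$ by a min-max over rational curves with a local tangency constraint. They also recorded a refinement $\gt_k^\ell$, in which the curves have at most $\ell$ positive ends. They computed the cases $\ell=1$ and $\ell=\infty$ on four-dimensional convex toric domains, where the first agrees with the Gutt--Hutchings capacity \cite{GH}. Michala \cite{Mi} computed $\gt_k^\ell$ on the same domains for every $\ell$ and proved that it stabilizes. He also showed that intermediate values of $\ell$ give sharp obstructions which both extremes miss.

These computations use tools special to dimension four: adjunction, automatic transversality, and curves obtained from embedded contact homology. Higher dimensions and weakly convex domains are listed as open problems in \cite{Mi}. Other related work includes the lattice bounds of Chaidez and Wormleighton \cite{CW} for rational SFT capacities, and Pereira's comparison \cite{Pe} of the case $\ell=1$ with the Gutt--Hutchings capacities. Homological capacities of Gutt--Hutchings type have recently been computed for weakly convex toric domains \cite{LZ} and studied for four-dimensional monotone ones \cite{Li}.

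\subsection{Main Results}
Throughout, $n\ge2$, $k\in\Z_{>0}$ and $\ell\in\Z_{>0}\cup\{\infty\}$.

Let $\Omega\subset\R^n_{\ge0}$ be a compact convex set containing a neighborhood of the origin in $\R^n_{\ge0}$. Then $X_\Omega=\{z\in\C^n:(\pi|z_1|^2,\dots,\pi|z_n|^2)\in\Omega\}$ is a \textbf{weakly convex toric domain}. It is a \textbf{convex toric domain} if $\Omega$ is also closed under decreasing coordinates. Put $\|v\|_\Omega^*=\max_{x\in\Omega}\langle v,x\rangle$ and $|v|=v_1+\dots+v_n$.

A \textbf{word} is a nonempty multiset $P=\{v_s\}_{s=1}^q$ of vectors in $\Z^n$, each with a positive entry, whose sum $\sigma$ has no negative entry. It has \textbf{length} $q$, \textbf{half-index} $|\sigma|+q-1$, and \textbf{action} $\cA_\Omega(P)=\sum_s\|v_s\|^*_\Omega$. It is \textbf{flat} if its letters lie on one coordinate axis, or if they lie on one line and $\sigma=0$. We use two sets of words of length at most $\ell$:
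\begin{itemize}
\item $\cP_{k,\ell}$ consists of those of half-index $k$ with letters in $\Z^n_{\ge0}$, excluding flat words with $q\ge2$.
\item $\cQ_{k,\ell}$ consists of those of half-index at least $k$ which are either not flat, or of the form $\{ke_i\}$ or $\{kw,(-w)^{\times k}\}$.
\end{itemize}
For $n=2$, the set $\cP_{k,\ell}$ is the one in \cite{Mi}.

\begin{theorem}\label{thm:toric}
Let $X_\Omega\subset\C^n$ be a weakly convex toric domain.
\begin{enumerate}[label=(\alph*)]
\item \emph{Computation:} $\gt_k^\ell(X_\Omega)=\min_{P\in\cQ_{k,\ell}}\cA_\Omega(P)$.
\item \emph{Convex case:} if $X_\Omega$ is a convex toric domain, then
\[
\gt_k^\ell(X_\Omega)=\min_{\{v_s\}_{s=1}^q\in\cP_{k,\ell}}\ \sum_{s=1}^q\|v_s\|_\Omega^* .
\]
\item \emph{Stabilization:} $\gt_k^\ell(X_\Omega\times B^2(c))=\gt_k^\ell(X_\Omega)$ for $c\ge\gt_k^\ell(X_\Omega)$.
\end{enumerate}
\end{theorem}

We deduce this from a theorem that needs no torus action. Let $(M,J_0)$ be a smooth connected projective variety of complex dimension $n$. Let $B=\bigcup_iB_i$ be a simple normal crossings divisor, and put $V=M\setminus B$. Let $s_i$ be the canonical section of $\cO(B_i)$. Suppose that there are Hermitian metrics and real numbers $a_i>0$ such that, with
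\[
\varphi=-\frac1{2\pi}\sum_ia_i\log\|s_i\|,\qquad \lambda=-d\varphi\circ J_0,
\]
the form $\omega=d\lambda$ extends to a K\"ahler form on $M$. We call $(V,\lambda)$ a \textbf{polarized affine variety}. Every smooth affine variety has such a structure, by resolution of singularities.

A \textbf{curve} is a nonconstant holomorphic map $u\colon\CP^1\to M$ whose image is not contained in $B$. Its \textbf{ends} are the points $z_1,\dots,z_q$ of $u^{-1}(B)$. Its \textbf{area} and \textbf{half-index} are
\[
\area(u)=\sum_ia_i\,B_i\cdot u,\qquad \iota(u)=-(K_M+B)\cdot u+q-1 .
\]
Its \textbf{normal sheaf} $N$ is the cokernel of $du\colon T_{\CP^1}(-\sum z_s)\to u^*T_M(-\log B)$, and $\overline N$ is $N$ modulo torsion. The curve is \textbf{free} if $\overline N$ is globally generated. It is \textbf{immersed} if $N=\overline N$, which means that $u$ is an immersion away from its ends.

\begin{theorem}\label{thm:affine}
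Let $V$ be a polarized affine variety.
\begin{enumerate}[label=(\alph*)]
\item \emph{Computation:} we have
\begin{equation}\label{eq:main}
\gt_k^\ell(V)=\min\sum_jm_j\area(u_j).
\end{equation}
The minimum is over finite collections of immersed free curves $u_j$, with $q_j$ ends, and positive integers $m_j$ such that
\begin{equation}\label{eq:cond}
\sum_jm_j\,\iota(u_j)\ge k,\qquad \sum_j\bigl(m_j(q_j-1)+1\bigr)\le\ell .
\end{equation}
It is $\infty$ if there is no such collection, and it does not change if the $u_j$ are also required to be simple.
\item \emph{Stabilization:} $\gt_k^\ell(V\times B^2(c))=\gt_k^\ell(V)$ for $c\ge\gt_k^\ell(V)$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:comp} we evaluate these formulas on balls, polydisks and affine quadrics. We also prove the following application, which uses a finite value of $\ell$.

\begin{theorem}\label{thm:sharp}
Let $X_\Omega\subset B^2(1)\times\C$ be a four-dimensional convex toric domain, and let $a\ge1$ and $N\ge0$. The $(2N+4)$-dimensional polydisk $P(1,a,\dots,a)$ embeds symplectically into $X_\Omega\times\C^N$ if and only if $(1,a)\in\Omega$.
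\end{theorem}

The stabilized obstructions of this kind in \cite{Mi} require the extra disk factors of the source to be large. Here they only need area $a$.

\subsection{Motivation and Remarks}
The number of ends is invisible to ordinary Gromov--Witten invariants, so the upper bound for finite $\ell$ needs a count that controls contact with $B$. We use a count in an orbifold that has roots along $B$ and a weighted blowup at the constraint point. The use of roots to impose tangency is due to Cadman \cite{Ca}. The idea of passing to free curves of least area comes from the theorem of Koll\'ar and Ruan on uniruledness \cite{Ko,Ru}. The lower bound follows the outline of McLean's passage from holomorphic curves in a Liouville domain to algebraic curves \cite{Mc}. The main new ingredients are Lemma \ref{lem:general}, which treats curves that may be singular at the constraint point, and the extremal argument of Sections \ref{sec:upper} and \ref{sec:exist}.

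\begin{remark}
Theorem \ref{thm:affine} and the weakly convex case of Theorem \ref{thm:toric} use the orbifold Gromov--Witten invariants of Chen and Ruan, in the form of Theorem \ref{thm:CR}. For convex toric domains we give a separate argument in Section \ref{sec:classical}. Thus Theorem \ref{thm:toric}(b), the convex case of (c), and Theorem \ref{thm:sharp} use only classical transversality.
\end{remark}

\subsection{Paper Outline}
Section \ref{sec:def} recalls the capacities and proves two general lemmas. Section \ref{sec:alg} studies algebraic curves with a general tangency constraint. Section \ref{sec:lower} proves the lower bound in \eqref{eq:main}. Section \ref{sec:upper} reduces the upper bound to an existence statement, which is proved in Section \ref{sec:exist}. Section \ref{sec:comp} contains the computations, and Section \ref{sec:future} lists what remains open.

\section{Definition and Properties}\label{sec:def}

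Let $X$ be a Liouville domain with nondegenerate boundary, and let $D=\{f=0\}$ be a local divisor through an interior point $p$. Let $\cJ(X;D)$ be the set of admissible almost complex structures on $\widehat X$ that are integrable near $p$ and preserve $D$. If a holomorphic map $u$ sends a marked point to $p$, its \textbf{contact order} $\ord(u)$ is the vanishing order of $f\circ u$ there.

A \textbf{configuration} is a finite collection of nonconstant proper holomorphic punctured spheres, each with a marked point sent to $p$. It is a \textbf{$(k,\ell)$-configuration} if the contact orders add up to at least $k$ and there are at most $\ell$ ends in total. Then
\[
\gt_k^\ell(X)=\sup_{J\in\cJ(X;D)}\ \inf\ (\text{total action of the ends}),
\]
where the infimum is over asymptotically cylindrical $J$-holomorphic $(k,\ell)$-configurations in $\widehat X$. This is equivalent to the definition by compactified moduli spaces in \cite{Mi}; see \cite[Remark 3.1.2]{MS} and \cite[Theorem 6.34]{Pe}.

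We use the following properties from \cite{MS,Mi}. The capacity is independent of $(p,D)$ and scales like area. It is monotone under generalized Liouville embeddings, that is, embeddings which preserve the symplectic form and change the Liouville form on the boundary by an exact form. For $V$, for $V\times B^2(c)$, or for a toric domain, $\gt_k^\ell$ means the supremum over Liouville subdomains with nondegenerate boundary. The variety $V$ is exhausted by the Liouville domains $V_c=\{\varphi\le c\}$. Scaling and monotonicity show that $\gt_k^\ell(X_\Omega)$ is continuous under approximations $(1-\epsilon)\Omega\subset\Omega'\subset(1+\epsilon)\Omega$.

Given $p\in V$ and a smooth complex hypersurface germ $D$ at $p$, let $\cJ$ be the set of $\omega$-tame almost complex structures on $M$ that equal $J_0$ near $B\cup\{p\}$. Curves, ends, area and half-index make sense for every $J\in\cJ$. Every curve has an end, since its area is positive. The \textbf{contact vector} of an end lists its local intersection numbers with the $B_i$. The \textbf{type} of a curve consists of its homology class and the contact vectors of its ends.

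\begin{lemma}\label{lem:cover}
Let $u$ be a $\kappa$-fold cover of $\bar u$, with ramification order $e$ at the marked point. Let $q$ and $\bar q$ be their numbers of ends. Then $\ord(u)=e\ord(\bar u)$ and $q\ge e(\bar q-1)+1$. If $\iota(\bar u)\ge1$, then $\iota(u)\ge e\,\iota(\bar u)$.
\end{lemma}

\begin{proof}
Riemann--Hurwitz gives $q-2\ge\kappa(\bar q-2)+e-1$. Since $\kappa\ge e$, this gives the bound on $q$ when $\bar q\ge2$, and the bound is trivial when $\bar q=1$. It also gives $\iota(u)\ge\kappa(\iota(\bar u)-1)+e$, which implies the last claim.
\end{proof}

The \textbf{cyclic cover} of degree $e$ is the cover totally ramified over the marked point and over one end. It has exactly $e(\bar q-1)+1$ ends.

We will take limits in three ways:
\begin{itemize}
\item by Gromov compactness in $M$, with $W=V$;
\item by exhausting $V$ with Liouville domains, again with $W=V$;
\item by stretching the neck along the boundary of $X\subset V$, with $W=\widehat X$.
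\end{itemize}
In each case we have curves $u^\nu$ in exact manifolds, converging in the Gromov sense over each member of an exhaustion of $W$ by Liouville domains $W_c$. For large $c$ and $\nu$, the form $\lambda\circ J$ is a positive multiple of the outward conormal along $\partial W_c$. The almost complex structure is fixed near $p$.

\begin{lemma}\label{lem:limit}
Suppose that each $u^\nu$ has contact order at least $k$ and at most $q\le\infty$ ends. Let $Y$ be the connected component of the preimage of $p$ in the limit which contains the marked point. Let $u_1,\dots,u_m$ be the nonconstant components meeting $Y$, each marked at the point where it does so. Then $\sum_j\ord(u_j)\ge k$, and the domains of the $u_j$ over $W$ are planar with at most $q$ ends in total.
\end{lemma}

\begin{proof}
The first claim is \cite[Lemma 7.2]{CM}. It follows by applying the argument principle to $f\circ u^\nu$ on the region that converges to a neighborhood of $Y$.

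For the second, take a generic large $c$. Let $S^\nu$ be the component of $(u^\nu)^{-1}(W_c)$ containing the marked point. Its complement in the sphere is a union of disjoint disks, one for each boundary circle. If one of these contained no end, it would contain a compact component $\Sigma$ of the preimage of the closed exterior of $W_c$. The integrated maximum principle \cite[Lemma 7.2]{AS} would then give
\[
0<\int_\Sigma (u^\nu)^*d\lambda=\int_{\partial\Sigma}(u^\nu)^*\lambda\le0 .
\]
So $S^\nu$ has at most $q$ boundary circles, and so does its limit. This limit contains the component of each $u_j^{-1}(W_c)$ through the marked point. As $c\to\infty$, these components exhaust the domains of the $u_j$.
\end{proof}

A $(k,\ell)$-configuration contains one with at most $k$ curves. So, after passing to a subsequence, the lemma also applies to sequences of configurations.

\section{Curves with a General Tangency Constraint}\label{sec:alg}

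All curves in this section are $J_0$-holomorphic.

\subsection{Deformations}
Deformations of a curve that preserve its type, taken modulo reparametrization, have tangent space $H^0(N)$ and obstruction space $H^1(N)$; see \cite{KM,CZ}. Counting torsion, $\deg N=\iota-1$.

Suppose that $u$ is free and has a marked point $z_0$ with $u(z_0)\in V$. Then $H^1(N(-z_0))=0$. So the deformations are unobstructed and they move $u(z_0)$ in every direction. Those which fix $u(z_0)$ have tangent space $H^0(N(-z_0))$, of dimension $\iota-1$.

We also use the following observation of Arbarello and Cornalba \cite{AC}.
\begin{itemize}
\item[($*$)] At a general member of an irreducible family of distinct simple curves, the tangent space of the family injects into $H^0(\overline N)$.
\end{itemize}
Indeed, a vector field in the kernel would integrate to a nontrivial family of simple curves with constant image. In particular, a general deformation of a simple free curve is immersed.

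Let $t$ be an affine coordinate on $\CP^1$ with $z_0=\{t=0\}$. If $u(z_0)=p$ and $\ord(u)\ge k$, there is a well-defined map
\[
\rho\colon H^0(N(-z_0))\to t\,\C[t]/t^k\,\C[t],\qquad \xi\mapsto df(\xi).
\]
Let $N'\subset N(-z_0)$ be the kernel of the corresponding surjection of sheaves. It controls the deformations that satisfy the tangency constraint. For a free curve with $k=\iota$, the map $\rho$ is an isomorphism exactly when $H^0(N')=H^1(N')=0$. In that case we call $u$ \textbf{regular}.

\begin{lemma}\label{lem:general}
For every $a_0>0$ there is a choice of $(p,D)$ for which the following hold for marked curves of area at most $a_0$.
\begin{enumerate}[label=(\alph*)]
\item Every curve through $p$ is free and satisfies $\ord(u)\le\iota(u)$.
\item If $\ord(u)=\iota(u)$, then $u$ is regular. If $u$ is also simple, then $u^{-1}(p)=\{z_0\}$.
\item Every type that contains an immersed free curve contains a curve with $\ord(u)=\iota(u)$.
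\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many types of area at most $a_0$. Fix $d$ larger than all of their half-indices. Let $T$ be the irreducible variety of pairs $(p,f)$, where $p\in V$ and $f$ is a $d$-jet at $p$ with $f(p)=0$ and $df(p)\ne0$. We show that a general point of $T$ works, with any representative of the jet.

Fix a type and integers $\mu$ and $k\le d$. Consider the variety of data $(u,z_0,p,f)$ in which $u$ has this type, has multiplicity $\mu$ at $z_0$, and satisfies $u(z_0)=p$ and $\ord(u)\ge k$. Consider also the variety of such data together with a point $z'\ne z_0$ with $u(z')=p$. Stratify these finitely many varieties into smooth pieces. By generic smoothness, we may assume that $(p,f)$ is a regular value of the projection of every piece to $T$. Then every first order variation of $(p,f)$ is followed by a family of curves within the same piece.

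\smallskip\noindent\textbf{Proof of (a).}
Varying $p$ shows that global sections generate $\overline N$ at $z_0$. Since $\overline N$ is a sum of line bundles on $\CP^1$, the curve is free.

Let $\mu$ be the multiplicity of $u$ at $z_0$, and put $k=\min(\ord(u),d)$. The torsion of $N(-z_0)$ at $z_0$ is a subspace $\Theta\subset H^0(N(-z_0))$ with basis $t^{-j}u'(t)$, $0\le j\le\mu-2$. Hence $\mu\le\iota<d$, and so $\mu\le k$. Every element of $\rho(\Theta)$ vanishes to order at least $k-\mu+1$.

Choose a local coordinate $x$ centered at $p$ such that $x\circ u$ vanishes to order exactly $\mu$. For each $i\ge1$ with $i\mu<k$, vary $f$ to $f-\epsilon x^i$. The derivative of the accompanying family of curves is a section $\xi_i$ which satisfies
\[
\xi_i=O(t^\mu),\qquad df(\xi_i)=(x\circ u)^i+O(t^k)
\]
near $z_0$. The function $1/t$ is regular away from $z_0$. Thus $t^{-j}\xi_i\in H^0(N(-z_0))$ for $0\le j<\mu$, and its image under $\rho$ has order exactly $i\mu-j$.

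These orders include $1,\dots,k-\mu$. The sections having these orders are linearly independent modulo $\Theta$, so
\[
\iota-1\ge(k-\mu)+(\mu-1).
\]
Hence $k\le\iota<d$, and $k=\ord(u)$.

\smallskip\noindent\textbf{Proof of (b).}
Since $\ord(u)=k$ exactly, $\rho(t^{-j}u')$ has order $k-1-j$. So $\rho(\Theta)$ is the space of all elements of order at least $k-\mu+1$, and $\rho$ is onto. When $k=\iota$, it is therefore an isomorphism.

Now suppose that $k=\iota$, that $u$ is simple, and that $u(z')=p$ with $z'\ne z_0$. Choose $t$ so that $z'=\infty$.

If $k>\mu$, let $i$ be the largest integer with $i\mu<k$. Using the variety that includes $z'$, we may choose $\xi_i$ to vanish at $z'$. Then $t\xi_i\in H^0(N(-z_0))$, and $\rho(t\xi_i)$ has order at least $i\mu+1\ge k-\mu+1$. As $\rho$ is injective, $t\xi_i\in\Theta$. So $\xi_i=g\,u'$ near $z_0$ for a meromorphic function $g$, and $g=O(t)$ because $\xi_i=O(t^\mu)$. This gives $df(\xi_i)=O(t^k)$, a contradiction.

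If $k=\mu$, then $H^0(N(-z_0))=\Theta$, so $\overline N$ is trivial. By ($*$), simple curves with trivial $\overline N$ move in families of dimension at most $n-1$. Their multiple points therefore lie in a proper subvariety of $V$, which a general $p$ avoids.

\smallskip\noindent\textbf{Proof of (c).}
Let $u$ be immersed and free, with any marked point that is not an end. Write $N=\bigoplus_{j=1}^{n-1}\cO(b_j)$, where $b_j\ge0$ and $\sum b_j=\iota-1$. Let $\eta_j$ be a nonzero section of the $j$th summand with no zeros in $\{t\ne\infty\}$. Choose coordinates $(t,y_1,\dots,y_{n-1})$ near $u(z_0)$ in which the marked branch is the $t$-axis and $\partial_{y_j}$ represents $\eta_j$. Put
\[
f=\sum_jt^{\,b_1+\dots+b_{j-1}}\,y_j .
\]
The sections $t^c\eta_j$ with $1\le c\le b_j$ form a basis of $H^0(N(-z_0))$. For $k=\iota$, the map $\rho$ sends them to $t,t^2,\dots,t^{\iota-1}$.

By the implicit function theorem, curves of this type with $\ord\ge\iota$ exist for all nearby points of $T$. The set of points of $T$ for which they exist is constructible, so it contains a general point. Equality follows from (a).
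\end{proof}

\subsection{Toric manifolds}\label{sec:toriccurves}
Suppose that $\Omega$ is a Delzant polytope containing a neighborhood of the origin in $\R^n_{\ge0}$. Let $M$ be its toric K\"ahler manifold. Let $B$ consist of the toric divisors whose facets $\{\langle\nu_i,x\rangle=a_i\}$ miss the origin, where $\nu_i$ is the primitive outer normal.

Then $V\cong\C^n$ is a polarized affine variety, symplectomorphic to the interior of $X_\Omega$. Since $H^1(V)=0$, we have $\gt_k^\ell(V)=\gt_k^\ell(X_\Omega)$. The class $-(K_M+B)$ is the sum of the closures of the coordinate hyperplanes.

Consider an end of a curve that meets $(\C^*)^n$, and let $v\in\Z^n$ list the pole orders of the coordinates there. The contact vector consists of the coefficients of the $\nu_i$ when $v$ is written in its cone of the normal fan. So this end contributes $\|v\|_\Omega^*$ to the area.

\begin{lemma}\label{lem:toric}
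Call a word \emph{basic} if it is not flat, or is of the form $\{e_i\}$ or $\{w,-w\}$.
\begin{enumerate}[label=(\alph*)]
\item Every basic word $P$ lists the pole orders at the ends of an immersed free curve. This curve has area $\cA_\Omega(P)$ and half-index at least that of $P$.
\item For every simple free curve, there is a basic word whose action, length and half-index are the area, number of ends and half-index of the curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a word $P$ with sum $\sigma$, choose distinct points $z_s,z_{i,m}\in\C$ and constants $c_i\neq0$, and set
\begin{equation}\label{eq:toriccurve}
u_i(z)=c_i\prod_{s=1}^q(z-z_s)^{-v_{s,i}}\prod_{m=1}^{\sigma_i}(z-z_{i,m}).
\end{equation}
This curve has the stated ends and area, and it meets the coordinate hyperplanes $|\sigma|$ times in $V$. It is free because the torus moves it.

The residues of $d\log u$ are the vectors $-v_s$, and the $e_i$ with $\sigma_i>0$. If $P$ is not flat, these span a space of dimension at least two. Then the vanishing of $d\log u$ at a given point imposes at least two conditions on the positions of its poles. So $u$ is immersed for general positions. For $\{e_i\}$ and $\{w,-w\}$ it is clearly immersed. This proves (a).

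For (b), deform the curve so that it meets the torus. In homogeneous coordinates it is given by one binary form for each toric divisor. Perturb the $n$ forms belonging to the coordinate hyperplanes, so that their roots are simple and distinct from all other roots. This preserves the type and simplicity. The result has the form \eqref{eq:toriccurve}, and its half-index is exactly $|\sigma|+q-1$. If its word is flat, it covers the closure of an orbit of a one-parameter subgroup. Being simple, it then has word $\{e_i\}$ or $\{w,-w\}$ with $w$ primitive.
\end{proof}

\section{Computation Lower Bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $\gt_k^\ell(V)\le a<\infty$, then there are simple immersed free curves $u_j$ and integers $m_j\ge1$ satisfying \eqref{eq:cond}, with $\sum m_j\area(u_j)\le a$.
\end{proposition}

\begin{proof}
Choose $(p,D)$ by Lemma \ref{lem:general} with $a_0=a$. For each large $\nu$, take a nondegenerate Liouville domain $X_\nu\subset V$ containing $V_\nu$ in its interior. Take an element of $\cJ(X_\nu;D)$ equal to $J_0$ on $V_\nu$. It admits a $(k,\ell)$-configuration of action at most $a$. By Stokes' theorem, the part of this configuration in $V_\nu$ has area at most $a$.

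We apply the exhaustive Gromov compactness theorem \cite[Theorem 1]{FH}. It states that proper marked curves in an exhausting sequence of regions, with bounds on area and genus over each compact set, have a subsequence converging over compact sets to a proper nodal curve. By Lemma \ref{lem:limit}, we obtain proper nonconstant $J_0$-holomorphic maps $w_j\colon S_j\to V$ from planar surfaces. They have total area at most $a$, total contact order at least $k$, and at most $\ell$ ends.

The image of $w_j$ is a closed analytic curve in $V$ of finite area for the K\"ahler form of $M$. By Bishop's extension theorem \cite{Bi}, its closure in $M$ is analytic, hence algebraic. So $S_j$ maps properly, and thus with finite degree, to a punctured compact Riemann surface. In particular $S_j$ has finitely many ends. Being planar, it has finite topology, so the map has finitely many branch points. Hence $S_j$ is a punctured sphere and $w_j$ extends to a curve in $M$.

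Write $w_j$ as a cover of a simple curve $u_j$, with ramification order $m_j$ at the marked point. By Lemma \ref{lem:general}(a), $u_j$ is free and $\ord(w_j)\le m_j\iota(u_j)$. By Lemma \ref{lem:cover}, $w_j$ has at least $m_j(q_j-1)+1$ ends. Also $\area(w_j)\ge m_j\area(u_j)$. Finally, ($*$) lets us deform each $u_j$ to an immersed curve of the same type.
\end{proof}

\section{Computation Upper Bound}\label{sec:upper}

Fix $a_0$, and choose $(p,D)$ by Lemma \ref{lem:general}.

\begin{definition}
A triple $(k,q,a)$ is \textbf{persistent} if every $J\in\cJ$ admits a $(k,q)$-configuration of area at most $a$.

Let $\tau$ be a type with half-index $k$, with $q$ ends, and with area $a\le a_0$. It is \textbf{extremal} if:
\begin{itemize}
\item it contains a $J_0$-holomorphic curve of contact order $k$, and
\item every $J_0$-holomorphic $(k,q)$-configuration of area at most $a$ consists of one simple curve, with contact order $k$, with $q$ ends, and with area $a$.
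\end{itemize}
\end{definition}

The following is proved in Section \ref{sec:exist}.

\begin{theorem}\label{thm:exist}
The triple $(k,q,a)$ of an extremal type is persistent.
\end{theorem}

\begin{proposition}\label{prop:persist}
If a $J_0$-holomorphic configuration has total contact order $k$, has $q$ ends, and has area $a\le a_0$, then $(k,q,a)$ is persistent.
\end{proposition}

\begin{proof}
Persistence is preserved by decreasing $k$ and by increasing $q$ or $a$. Taking unions shows that a sum of persistent triples is persistent. Taking cyclic covers of all the curves in a configuration shows that if $(k,q,a)$ is persistent, then so is $(ek,e(q-1)+1,ea)$.

By Lemma \ref{lem:general}(a), only finitely many triples occur in the statement. Suppose that one is not persistent. Among these choose $a$ minimal, then $q$ minimal, then $k$ maximal.

Consider any $J_0$-holomorphic $(k,q)$-configuration of area at most $a$. Its own triple is not persistent, so it equals $(k,q,a)$. If it had several curves, each would have area less than $a$ and hence a persistent triple, and their sum would be persistent. If it were a multiple cover, the underlying simple curve would have a persistent triple. Then Lemma \ref{lem:cover} and cyclic covers would make $(k,q,a)$ persistent. So the configuration is a single simple curve.

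Let $\tau$ be the type of one such curve. By Lemma \ref{lem:general}(a), the curve is free and $k\le\iota(\tau)$. By ($*$) and Lemma \ref{lem:general}(c), $\tau$ contains a curve of contact order $\iota(\tau)$. This curve is again a $(k,q)$-configuration of area $a$, so $\iota(\tau)=k$. Thus $\tau$ is extremal, contradicting Theorem \ref{thm:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}(a)]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, take immersed free curves $u_j$ and integers $m_j$ satisfying \eqref{eq:cond}, and put $a_0=a=\sum m_j\area(u_j)$. By Lemma \ref{lem:general}(c), we may assume that $\ord(u_j)=\iota(u_j)$. Their cyclic covers of degrees $m_j$ form a $(k,\ell)$-configuration of area $a$. By Proposition \ref{prop:persist}, every element of $\cJ$ has a $(k,\ell)$-configuration of area at most $a$.

Let $X\subset V$ be a nondegenerate Liouville domain with $p$ in its interior, and let $J\in\cJ(X;D)$. We first normalize $J$ near $p$. A Hamiltonian diffeomorphism supported near $p$ makes $(J,TD)$ agree with $(J_0,TD)$ at $p$. There is then a biholomorphic germ, tangent to the identity, which carries the resulting complex structure and divisor to $(J_0,D)$. It can be cut off to a $C^1$-small diffeomorphism. So, without changing the actions of configurations, we may assume that $J$ is $\omega$-tame and equals $J_0$ near $p$.

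Extend $J$ over $M$, equal to $J_0$ near $B$, and stretch the neck along $\partial X$. This gives a sequence in $\cJ$, each term of which has a $(k,\ell)$-configuration of area at most $a$. By SFT compactness \cite{BEHWZ} and Lemma \ref{lem:limit}, the bottom level of the limit contains a $J$-holomorphic $(k,\ell)$-configuration in $\widehat X$. Its total action is its $\omega$-area, which is at most $a$. Hence $\gt_k^\ell(X)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}(b)]
The product of $V$ with the open disk of area $c$ is a polarized affine variety. Its compactification is $M\times\CP^1$, where the second factor has area $c$. A curve with nonconstant second component has area at least $c$. A curve with constant second component is a curve in $M$, with the same area, ends and half-index, and with normal sheaf $N\oplus\cO$. So the minimum in \eqref{eq:main} is unchanged when $c\ge\gt_k^\ell(V)$.
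\end{proof}

\section{Existence of Curves}\label{sec:exist}

We now prove Theorem \ref{thm:exist}. Fix an extremal type $\tau$, with class $A$, contact vectors $v_1,\dots,v_q$, half-index $k$ and area $a$. Fix also $J_1\in\cJ$.

\subsection{Convex toric domains}\label{sec:classical}
Suppose first that $M$ is obtained from $(\CP^1)^n$ by repeatedly blowing up strata of the divisor at infinity, and that $V=\C^n$.

This case suffices for convex toric domains. Indeed, approximate $\Omega$ by a rational polytope closed under decreasing coordinates. Its support function depends only on the positive part of a vector. By \cite{DP}, that function is linear on the cones of the fan of some such $M$, so it defines a nef class. Adding a small ample class gives a Delzant approximation of $\Omega$ with toric manifold $M$.

Let $H_i$ be the pullback of $\{z_i=\infty\}$. It is a nef effective divisor supported on $B$, so it has nonnegative degree on every $J$-holomorphic sphere for $J\in\cJ$. Also $-(K_M+B)=\sum H_i$. The contact vector of an end is equivalent to the list of its intersection numbers with the $H_i$, and we write $v_s\in\Z^n_{\ge0}$ for this list. The $B_i$ generate $H^2(M)$. So a type is the same as a word with nonnegative letters, and the two notions of half-index agree.

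\begin{proof}[Proof of Theorem \ref{thm:exist} for these $M$]
Suppose that $J_1$ has no $(k,q)$-configuration of area at most $a$. Join $J_0$ to $J_1$ by a generic path $J_t$ in $\cJ$, constant on a small neighborhood of $B\cup\{p\}$. Every curve through $p$ crosses the region where $J_t$ is free to vary.

Standard transversality with tangency conditions \cite[\S6]{CM} applies for $0<t<1$. The parametrized space of simple curves of half-index $\iota$ and contact order at least $k'$ is a manifold of real dimension $2(\iota-k')+1$. Together with Lemma \ref{lem:general}(a), this shows that $\ord\le\iota$ for every simple $J_t$-curve through $p$ with $t<1$ and area at most $a$. By Lemma \ref{lem:cover}, the same holds for multiple covers.

Let $\mathcal M$ be the space of pairs $(t,u)$, where $u$ is a simple $J_t$-curve of type $\tau$ with contact order at least $k$. It is an oriented one-manifold whose boundary is the fiber over $t=0$. That fiber is nonempty. Its points are regular by Lemma \ref{lem:general}(b), and they all have the same sign because $J_0$ is integrable. We reach a contradiction by showing that $\mathcal M$ is compact.

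Take a Gromov limit of a sequence $(t^\nu,u^\nu)$ in $\mathcal M$, and let $u_1,\dots,u_m$ be given by Lemma \ref{lem:limit}. They form a $(k,q)$-configuration of area at most $a$, so the limiting $t$ is less than $1$. They have at most $q$ ends, and their total $H_i$-degree is at most $H_i\cdot A$. Therefore
\[
k+1=\sum_s|v_s|+q\ \ge\ \sum_{j=1}^m\bigl(\iota(u_j)+1\bigr)\ \ge\ k+m .
\]
So $m=1$, the curve $u_1$ has $q$ ends, and all other components have $H_i$-degree zero.

Draw small circles around the ends of $u_1$. For large $\nu$, they bound $q$ disjoint disks in the domain of $u^\nu$. Each disk has the same intersection numbers with the $H_i$ as the corresponding end of $u_1$. So each contains an end of $u^\nu$, and hence exactly one. Thus $u_1$ has type $\tau$. It carries all the area, so there is no bubbling.

It remains to exclude that $u_1$ is a $\kappa$-fold cover of a simple curve $\bar u$ with $\kappa\ge2$. If the word of $\tau$ is flat, it is $\{e_i\}$, because $\tau$ contains a simple $J_0$-curve. This word admits no such cover.

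Otherwise the word of $\bar u$ is not flat either. By Lemmas \ref{lem:toric}(a) and \ref{lem:general}(c), its type contains a $J_0$-curve of contact order $\iota(\bar u)\ge\ord(\bar u)$. Let $e\le\kappa$ be the ramification order of $u_1$ at the marked point. By Lemma \ref{lem:cover}, the cyclic cover of degree $e$ of this $J_0$-curve is a $(k,q)$-configuration of area $ea/\kappa$. Extremality says that it is simple and has area $a$. This forces $e=\kappa=1$, a contradiction.
\end{proof}

\subsection{Affine varieties}
In general, bubbles inside $B$ can have negative index, so we use a virtual count. We need the following facts from \cite[Theorems A and B, and \S3]{CR}.

\begin{theorem}[Chen--Ruan]\label{thm:CR}
Consider a closed symplectic orbifold. Fix a homology class and twisted sectors for the marked points, such that the space of genus zero orbifold stable maps has virtual dimension zero. For each tame $J$, this space is compact and has a rational virtual count, which is independent of $J$. The count is zero if the space is empty. It is positive if $J$ is integrable and the space is nonempty and consists of unobstructed maps with smooth domain.
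\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textbf{Step 1: the orbifold.}
The curvature of $\cO(B_i)$ is bounded. So there is a constant $C$ such that $\sum_\Sigma|B_i\cdot\Sigma|\le C$ for all $i$, where $\Sigma$ runs over the components of any $J_0$- or $J_1$-holomorphic stable map in class $A$. Fix an integer $r>2C$.

Let $\pi\colon\widetilde M\to M$ be the orbifold obtained by two modifications.
\begin{itemize}
\item Take an $r$th root along each $B_i$. Locally, a defining coordinate of $B_i$ becomes $w_i^r$, with $\Z/r$ acting on $w_i$. This gives orbifold line bundles $L_i$ with $L_i^r=\pi^*\cO(B_i)$.
\item Blow up $p$ with weights $(1,\dots,1,k)$, in coordinates $(x_1,\dots,x_{n-1},f)$. Let $E=\{\varsigma=0\}$ be the exceptional divisor. Near $E$ we have $x_j=\varsigma X_j$ and $f=\varsigma^kF$, where $X_j,F$ are the weighted homogeneous coordinates. The bundle $\cO(-E)$ is positive on $E$.
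\end{itemize}
Both $J_0$ and $J_1$ lift to $\widetilde M$. Take a closed $(1,1)$-form $\theta$ that is supported where $J_1=J_0$ and is positive on $\ker d\pi$. For small $\epsilon>0$, the form $\pi^*\omega+\epsilon\theta$ tames both lifts.

Let $u$ be a $J_0$-curve of type $\tau$ and contact order $k$. It is simple, so by Lemma \ref{lem:general}(b) it passes through $p$ only once. It therefore lifts to an orbifold map $\tilde u$ with $q$ marked points. The monodromy at the $s$th marked point acts on $L_i$ by $e^{2\pi\sqrt{-1}\,v_{s,i}/r}$. The lift meets $E$ once, transversely, at a point with $F\ne0$.

We claim that $\tilde u$ is rigid and unobstructed. At the $s$th end, take $i$ with $v_{s,i}>0$. Since $v_{s,i}<r$, the invariant variations of $w_i$ are its multiples by holomorphic functions. These are exactly the logarithmic variations of $u$. At $z_0$, use the chart $F=1$. There the variations tangent to $E$ correspond exactly to the variations $\xi$ of $u$ with $\xi(z_0)=0$ and $df(\xi)=O(t^k)$. Since $\tilde u$ is transverse to $E$, its normal sheaf is therefore $N'$. This sheaf has no cohomology by Lemma \ref{lem:general}(b), proving the claim.

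Fix one such $u$. Let $\overline{\mathcal M}(J)$ be the space of genus zero orbifold stable maps with the class and twisted sectors of $\tilde u$. It has virtual dimension zero.

\smallskip\noindent\textbf{Step 2: every element of $\overline{\mathcal M}(J)$ contains a $(k,q)$-configuration of area at most $a$.}
Here $J$ is $J_0$ or $J_1$. Let $w$ be the projection to $M$ of such a stable map.

Let $Z$ be a connected component of $w^{-1}(B)$. Define $\delta_i(Z)$ to be the degree of $\cO(B_i)$ on the components contained in $Z$, plus the intersection numbers with $B_i$ of the other branches at $Z$. The same local degree for $L_i$ is $\delta_i(Z)/r$. Its fractional part is determined by the monodromies at the orbifold points in $Z$, and the two contributions at each node cancel. Hence
\[
\delta_i(Z)\equiv\sum_{z_s\in Z}v_{s,i}\pmod r,
\]
where the sum is over the marked points in $Z$. Both sides have absolute value at most $C$, so they are equal.

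On the other hand, $\sum_ia_i\delta_i(Z)>0$. Indeed, components in $Z$ have nonnegative area, and at least one other branch meets $Z$. So every $Z$ contains a marked point, and there are at most $q$ sets $Z$.

Next let $Y$ be a connected component of $w^{-1}(p)$, and define the local degree of $\cO(E)$ at $Y$ in the same way. It is an integer, because $Y$ contains no marked point. These integers add up to $1$, so we can choose $Y$ with local degree at least $1$.

Components in $Y$ contribute nonpositively. Thus the other branches at $Y$ have total intersection number at least $1$ with $E$. Since $f=\varsigma^kF$, a branch with intersection number $e$ has contact order at least $ke$. So these branches have total contact order at least $k$.

The domain is a tree of spheres. Hence these branches lie on distinct components $u_1,\dots,u_m$. For the same reason, distinct ends of $u_1,\dots,u_m$ lie in distinct sets $Z$. So $u_1,\dots,u_m$ is a $(k,q)$-configuration, and its area is at most $a$.

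\smallskip\noindent\textbf{Step 3: the count for $J_0$ is positive.}
Apply Step 2 with $J=J_0$. By extremality, the configuration is one simple curve $u_1$, with $q$ ends, area $a$ and contact order $k$. All other components are contracted by $w$.

Each $Z$ contains exactly one end of $u_1$ and exactly one marked point $z_s$. The contact vector of that end is $\delta(Z)=v_s$. So $u_1$ has type $\tau$. By Lemma \ref{lem:general}(b), it passes through $p$ only once, so there is only one set $Y$.

The local degree at $Y$ is $1$. The branch of $u_1$ contributes at most $1$, since its contact order is $k$. A nonconstant component in $E$ would contribute negatively, so there is none.

Thus all components other than $u_1$ are constant in $\widetilde M$. They form trees attached to $u_1$, each with at most one marked point, and such trees are unstable. So the stable map is the lift of $u_1$, which is unobstructed by Step 1.

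Since $\tilde u\in\overline{\mathcal M}(J_0)$, Theorem \ref{thm:CR} shows that the count is positive. Hence $\overline{\mathcal M}(J_1)$ is nonempty, and Step 2 completes the proof.
\end{proof}

\section{Computations}\label{sec:comp}

\subsection{Toric Domains}
\begin{proof}[Proof of Theorem \ref{thm:toric}]
(a) Both sides scale linearly and are monotone in $\Omega$. So we may assume that $\Omega$ is Delzant, and of the form used in Section \ref{sec:classical} when $X_\Omega$ is a convex toric domain.

Let $P\in\cQ_{k,\ell}$. If $P$ is not flat, Lemma \ref{lem:toric}(a) gives a curve that satisfies \eqref{eq:cond} with $m=1$. If $P$ is $\{ke_i\}$ or $\{kw,(-w)^{\times k}\}$, use the curve of $\{e_i\}$ or $\{w,-w\}$ with $m=k$. In each case Theorem \ref{thm:affine} gives $\gt_k^\ell(X_\Omega)\le\cA_\Omega(P)$.

Conversely, take a minimizer in \eqref{eq:main} made of simple curves, and let $P_j$ be the words given by Lemma \ref{lem:toric}(b). In $P_j$, multiply one letter by $m_j$ and repeat each other letter $m_j$ times. The new word has length $m_j(q_j-1)+1$, half-index $m_j\iota(u_j)$ and action $m_j\area(u_j)$.

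The union of these words has length at most $\ell$, half-index at least $k$, and action $\gt_k^\ell(X_\Omega)$. If it is not flat, it lies in $\cQ_{k,\ell}$. If it is flat, then all the $P_j$ equal the same word $\{e_i\}$ or $\{w,-w\}$, of half-index one. Then $\sum m_j\ge k$, and in the second case $\ell\ge k+1$. So $\{ke_i\}$ or $\{kw,(-w)^{\times k}\}$ lies in $\cQ_{k,\ell}$ and has no larger action.

(b) We have $\cP_{k,\ell}\subset\cQ_{k,\ell}$. Conversely, take $P\in\cQ_{k,\ell}$ other than the words $\{ke_i\}$, which already lie in $\cP_{k,\ell}$. Replace each letter by its positive part. For a convex toric domain this preserves the action, and it does not lower the half-index. The new letters do not all lie on one axis, since otherwise $\sigma\ge0$ would put the old letters on that axis too.

Now lower the half-index to $k$, one step at a time. While $q\ge2$, replace two letters by their sum. When $q=1$, lower a positive entry by one. Neither move increases the action, and the result lies in $\cP_{k,\ell}$.

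(c) Apply (a) to $\Omega\times[0,c]$. A word that involves the last coordinate has a letter with positive last entry, so its action is at least $c$. The other words are the words for $\Omega$.
\end{proof}

For $\ell=1$, part (b) reads $\gt_k^1(X_\Omega)=\min\{\|v\|^*_\Omega: v\in\Z^n_{\ge0},\ |v|=k\}$. This is the formula for the Gutt--Hutchings capacity of a convex toric domain \cite[Theorem 1.6]{GH}.

\subsection{Balls, Polydisks and Quadrics}
\begin{proposition}
For the ball, and for the polydisk with $a_1\le\dots\le a_n$,
\begin{align*}
\gt_k^\ell(B^{2n}(1))&=\max\Bigl\{\Bigl\lceil\frac{k+1}{n+1}\Bigr\rceil,\Bigl\lceil\frac{k+1-\ell}{n}\Bigr\rceil\Bigr\},\\
\gt_k^\ell(P(a_1,\dots,a_n))&=\min\Bigl\{ka_1,\ a_2+a_1\max\Bigl(\Bigl\lceil\frac{k-1}2\Bigr\rceil,k-\ell\Bigr)\Bigr\}.
\end{align*}
Terms containing $\ell$ are omitted when $\ell=\infty$.
\end{proposition}

\begin{proof}
For the ball, $\|v\|^*=\max_iv_i$ on nonnegative vectors. A word of action $e$ and length at most $\ell$ has half-index at most $ne+\min(e,\ell)-1$. Words made of multiples of $(1,\dots,1)$ attain this bound. So the capacity is the least $e$ for which the bound is at least $k$.

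For the polydisk, take a word in $\cP_{k,\ell}$ other than $\{ke_1\}$, and put $e=\sum|v_s|$. Its action is at least $a_2+(e-1)a_1$, and $k\le e+\min(e,\ell)-1$. For each $e$, both bounds are attained by splitting $(e-1)e_1+e_2$ into $\min(e,\ell)$ letters.
\end{proof}

\begin{example}
Let $M$ be the quadric of dimension $n\ge4$, with lines of area one, and let $B$ be a smooth hyperplane section. The affine quadric $V$ is a Liouville domain model for $T^*S^n$. We claim that
\[
\gt_k^\ell(V)=\max\Bigl\{\Bigl\lceil\frac{k+1}{n}\Bigr\rceil,\Bigl\lceil\frac{k+1-\ell}{n-1}\Bigr\rceil\Bigr\}.
\]
A curve of degree $e$ with $q\le e$ ends has half-index $(n-1)e+q-1$. So a collection of total area $e$ that satisfies \eqref{eq:cond} has $k\le(n-1)e+\min(e,\ell)-1$.

For the converse, write $V=\{x_1x_2+x_3x_4+x_5^2+\dots+x_{n+1}^2=1\}$. Every curve is free, since $SO(n+1,\C)$ acts transitively on $V$. The variety $V$ contains the affine plane in which $x_2$ and $x_4$ are arbitrary, $x_5=1$, and the other coordinates vanish. By Lemma \ref{lem:toric}(a), this plane contains immersed curves of degree $e$ with $\min(e,\ell)$ ends. These attain the bound.
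\end{example}

\subsection{Sharp Obstructions}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $(1,a)\in\Omega$, the inclusion is an embedding.

Conversely, suppose that an embedding exists. Its image lies in the convex toric domain $X'=X_\Omega\times B^2(c)^N$ for large $c$. Since the polydisk is simply connected, monotonicity applies. Fix an integer $\ell\ge\max(a,2)$, and let $k=2\ell-1+j$ with $j\ge0$. The formula for the polydisk gives
\[
\gt_k^\ell(P(1,a,\dots,a))=k-\ell+a=\ell-1+j+a .
\]
The word $\{e_1^{\times(\ell-1)},\,je_1+e_2\}$ lies in $\cP_{k,\ell}$, so
\[
\gt_k^\ell(X')\le\ell-1+\|(j,1)\|_\Omega^* .
\]
Thus for each $j$ there is a point $(x,y)\in\Omega$ with $jx+y\ge j+a$. Since $x\le1$, we have $y\ge a$. Since $y$ is bounded, $x\to1$ as $j\to\infty$. The set $\Omega$ is compact and closed under decreasing coordinates, so $(1,a)\in\Omega$.
\end{proof}

\section{Future Work}\label{sec:future}
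We have not proved the stabilization property for arbitrary Liouville domains, nor a formula for toric domains with nonconvex moment image. In both cases our method lacks an integrable model whose curves can be compared with those of the domain.

The refinement by genus proposed in \cite{Mi} also remains open. The proof of Lemma \ref{lem:general} divides sections by a function with a single zero, and such a function exists only in genus zero.

\end{document}
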